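\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\let\epsilon\varepsilon
\let\phi\varphi
\DeclareMathOperator{\AP}{AP}

\begin{document}

\title{A short proof of the blurred Van der Waerden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_\epsilon(k,r)$ be the least $N$ such that every $r$-coloring of
$\{1,\ldots,N\}$ has monochromatic $x_0,\ldots,x_{k-1}$ with
$|x_i-(a+id)|<\epsilon d$ for some $a$ and $d$. R\"odl and Sales showed that, for
fixed $r$ and large $k$, this number is of order $k^r/\epsilon^{r-1}$ up to a power of
$\log(1/\epsilon)$. We give a short proof of their theorem, based on an explicit
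coloring built from the function $x+\sin\lambda x$. The proof also removes the
logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $[N]$ stands for $\{1,\ldots,N\}$, logarithms are natural, and $\AP_k$
denotes an arithmetic progression with $k$ terms. The arrow
\begin{align*}
    N\rightarrow(\AP_k)_r
\end{align*}
means that whenever $[N]$ is split into $r$ color classes, one of the classes contains
an $\AP_k$. Our starting point is the theorem of Van der Waerden \cite{vdW}.

\begin{theorem}\label{th:vdw}
Given positive integers $k$ and $r$, we have $N\rightarrow(\AP_k)_r$ for all
sufficiently large $N$.
\end{theorem}

The least such $N$ is denoted by $W(k,r)$, and its order of growth is unknown.
Gowers \cite{G01} bounded $W(k,2)$ from above by a tower of exponentials of fixed
height. In the other direction, Fox and Hunter \cite{FH} showed that $W(k,3)$ grows
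super-exponentially, and the recent preprint \cite{OAI} gives a lower bound of the
form $k^{ck}$ already for two colors.

Much more can be said if each term of the progression is allowed a small error.
This relaxation was studied by Dumitrescu \cite{D11} and by R\"odl and
Sales \cite{RS}, whose notation we follow.

\begin{definition}\label{def:ap}
Let $0<\epsilon\leq 1/2$ and $d>0$. A set $X=\{x_0,\ldots,x_{k-1}\}\subseteq\RR$ is an
$\AP_k(\epsilon)$ with difference $d$ if for some $a\in\RR$ we have
$|x_i-(a+id)|<\epsilon d$ for all $0\leq i\leq k-1$.
\end{definition}

Note that $x_0<\ldots<x_{k-1}$. Translating $X$ gives another $\AP_k(\epsilon)$, and
multiplying it by $\mu>0$ gives an $\AP_k(\epsilon)$ with difference $\mu d$. Let
$W_\epsilon(k,r)$ be the least $N$ with $N\rightarrow(\AP_k(\epsilon))_r$. The main
theorem of \cite{RS}, numbered 1.3 there, is the following.

\begin{theorem}[R\"odl and Sales]\label{th:RS}
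For every $r\geq 1$ there are $\epsilon_0,c_r>0$ such that
\begin{align*}
    c_r\frac{k^r}{\epsilon^{r-1}\log(1/\epsilon)^{\binom{r+1}{2}-1}}
    \leq W_\epsilon(k,r)\leq\frac{2k^r}{\epsilon^{r-1}}
\end{align*}
whenever $0<\epsilon\leq\epsilon_0$ and
$k\geq 2^rr!\,\epsilon^{-1}\log^r(1/(5\epsilon))$.
\end{theorem}

The difficulty lies in the lower bound. The only earlier proof we know is the one in
\cite{RS}. It is an induction on $r$ which uses a four-level partition into intervals,
about $\log(1/\epsilon)$ different block lengths, and an estimate for the Chebyshev
function. Our proof uses only the pigeonhole principle and the intermediate value
theorem. It also determines $W_\epsilon(k,r)$ up to a factor depending on $r$ alone.

\begin{theorem}\label{th:main}
If $r\geq 2$, $0<\epsilon\leq 1/2$ and $k\geq 200r^2/\epsilon$, then
\begin{align*}
    \frac{1}{4(48r)^{r-1}}\cdot\frac{k^r}{\epsilon^{r-1}}
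    \leq W_\epsilon(k,r)\leq\frac{k^r}{\epsilon^{r-1}}.
\end{align*}
\end{theorem}

This gives Theorem \ref{th:RS} with $\epsilon_0=10^{-6}$ and
$c_r=\frac14(48r)^{1-r}$. Indeed, the case $r=1$ is trivial because
$W_\epsilon(k,1)=k$. For $r\geq2$ and $\epsilon\leq10^{-6}$ we have $2^rr!\geq 2r^2$
and $\log(1/(5\epsilon))>10$, so the hypothesis of Theorem \ref{th:RS} implies
$k\geq200r^2/\epsilon$.

For the lower bound we label the real line with $r$ labels so that every
$\AP_k(\epsilon)$ whose difference lies in a certain long interval receives all of
them. We then take $r-1$ dilates of this labeling and give each integer a color which
none of them assigns to it. Several ingredients have precedents. Forbidding a color
according to an auxiliary pattern is the basis of the construction in \cite{RS}. It is
also used for ascending waves in \cite{LR} and for exact progressions in \cite{BCT};
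see \cite{K} for a formulation in terms of polychromatic colorings. The passage to a
subprogression that moves slowly modulo the period appears in \cite[Lemma~2.2]{RS}.
Coloring by the residue of a nonlinear function goes back at least to the spherical
colorings of \cite{EGMRSS}. What is new here is the labeling in
Lemma~\ref{lem:wave} and the use of all its dilates at once, which replaces the
induction.

R\"odl and Sales also proved a density theorem, which is independent of
Theorem \ref{th:RS} and concerns the following configurations.

\begin{definition}\label{def:cube}
A set $\{x_{\vec v}:\vec v\in\{0,\ldots,k-1\}^m\}\subseteq\RR^m$ is a
$C_\epsilon(m,k)$ if for some $\vec a\in\RR^m$ and $d>0$ every $x_{\vec v}$ is at
Euclidean distance less than $\epsilon d$ from $\vec a+d\vec v$.
\end{definition}

Let $f_\epsilon(N,m,k)$ be the largest size of a $C_\epsilon(m,k)$-free subset of
$[N]^m$.

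\begin{theorem}[{\cite[Theorem 1.7]{RS}}]\label{th:density}
For $m\geq1$ and $k\geq3$ there are $\gamma_1,\gamma_2>0$ such that, with
$\ell=\lceil\log_2k\rceil$,
\begin{align*}
    N^{m-\gamma_1(\log(1/\epsilon))^{1/\ell-1}}\leq f_\epsilon(N,m,k)
    \leq N^{m-\gamma_2/\log(1/\epsilon)}
\end{align*}
whenever $0<\epsilon<1/125$ and $N\geq N_0(k,\epsilon)$.
\end{theorem}

Section \ref{sec:main} contains the whole proof of Theorem \ref{th:main}, and hence of
Theorem \ref{th:RS}. So that both results of \cite{RS} are covered,
Section \ref{sec:density} gives a condensed proof of Theorem \ref{th:density}. We claim
no new idea there. The lower bound is a digit construction as in \cite{FSY,RS}, and the
upper bound is the subdivision argument of \cite{D11}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Upper bound}

This is the blow-up argument of \cite{RS}, applied to intervals. Since
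$W_\epsilon(k,1)=k$, it is enough to prove the following recursion.

\begin{proposition}\label{prop:upper}
For $r\geq2$ we have $W_\epsilon(k,r)\leq (k/\epsilon)\,W_\epsilon(k,r-1)$.
\end{proposition}

\begin{proof}
Put $W=W_\epsilon(k,r-1)$ and $d=W/\epsilon$, and color the integers in $(0,kd]$ with
$r$ colors. Each of the intervals $(id,id+W]$ with $0\leq i\leq k-1$ contains $W$
consecutive integers. If one of them misses a color, then it contains a monochromatic
$\AP_k(\epsilon)$ by the choice of $W$. Otherwise pick an integer $x_i$ of the first
color in the $i$-th interval. Then $|x_i-(W/2+id)|\leq W/2<\epsilon d$, so these
integers form an $\AP_k(\epsilon)$.
\end{proof}

\subsection{Lower bound}

Fix $r$, $\epsilon$ and $k$ as in Theorem \ref{th:main}. Define a labeling
$\chi:\RR\rightarrow\{0,\ldots,r-1\}$ by
\begin{align*}
    \chi(x)=\lfloor r\,g(x)\rfloor \bmod r,
    \qquad\text{where}\quad g(x)=x+\sin\lambda x
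    \quad\text{and}\quad\lambda=\frac{\epsilon}{3r}.
\end{align*}
Without the sine, $\chi$ would be periodic, and a progression with integer difference
would see only one label. The sine prevents this. It both rises and falls, so no linear
drift can cancel it, and it is slow enough that no label is skipped.

\begin{lemma}\label{lem:wave}
Every $\AP_k(\epsilon)$ with difference
$d\in\left[\frac4k,\frac1{12r\epsilon}\right]$ receives all $r$ labels under $\chi$.
\end{lemma}

\begin{proof}
Let $|x_i-(a+id)|<\epsilon d$ for $0\leq i\leq k-1$. Two of the numbers
$0,d,\ldots,6rd$ have fractional parts within $1/(6r)$ of each other, so there are
integers $p$ and $q$ with
\begin{align}\label{eq:dirichlet}
    1\leq q\leq 6r\qquad\text{and}\qquad|qd-p|\leq\frac1{6r}.
\end{align}
If $d\leq1/(6r)$, we take $q=1$ and $p=0$. For real $t\in[0,k-1]$ let
\begin{align*}
    G(t)=g(a+td)-\frac{tp}{q}=a+t\left(d-\frac pq\right)+\sin\big(\lambda(a+td)\big).
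\end{align*}

We claim that two values of $G$ differ by at least $1$. If $d\leq1/(6r)$, then $p=0$
and $G(k-1)-G(0)\geq(k-1)d-2\geq1$. If $d>1/(6r)$, then the angle $\lambda(a+td)$ runs
through an interval of length
\begin{align*}
    \lambda(k-1)d>\frac{\epsilon(k-1)}{18r^2}\geq 10>3\pi,
\end{align*}
which contains three consecutive extrema of the sine. So the sine term rises by $2$ on
one subinterval of $[0,k-1]$ and falls by $2$ on another. The linear term is monotone,
so on one of these two subintervals $G$ changes by at least $2$. This proves the claim.

Now let $c$ be any label. By the claim and the intermediate value theorem, there is
$t\in[0,k-1]$ with $G(t)\equiv(c+\frac12)/r\pmod 1$. Round $t$ down to a multiple $i$
of $q$. Then $G(i)\equiv g(a+id)\pmod 1$, and (\ref{eq:dirichlet}) gives
\begin{align*}
    |G(i)-G(t)|\leq q\max|G'|\leq|qd-p|+q\lambda d
    \leq\frac1{6r}+2\epsilon d\leq\frac1{3r}.
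\end{align*}
Since $|g'|\leq2$, we also have $|g(x_i)-g(a+id)|<2\epsilon d\leq1/(6r)$. Hence,
modulo $1$, the number $g(x_i)$ is at distance less than $1/(2r)$ from
$(c+\frac12)/r$. That is, $\chi(x_i)=c$.
\end{proof}

The endpoints of the interval in Lemma \ref{lem:wave} have ratio
$T=k/(48r\epsilon)>1$. The next proposition is exactly the lower bound of
Theorem \ref{th:main}.

\begin{proposition}\label{prop:lower}
If $N\leq kT^{r-1}/4$, then $[N]$ has an $r$-coloring with no monochromatic
$\AP_k(\epsilon)$.
\end{proposition}

\begin{proof}
Let $\mu_j=8/(kT^j)$. Give $x\in[N]$ the least color $\phi(x)\in\{0,\ldots,r-1\}$ that
is not among the $r-1$ labels
\begin{align*}
    \chi(\mu_0x),\ \chi(\mu_1x),\ \ldots,\ \chi(\mu_{r-2}x).
\end{align*}
Suppose that $X=\{x_0,\ldots,x_{k-1}\}\subseteq[N]$ is an $\AP_k(\epsilon)$ with
difference $d$ and that all its elements have color $c$. As $\epsilon\leq1/2$, we have
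\begin{align*}
    1\leq x_1-x_0<2d\qquad\text{and}\qquad N>x_{k-1}-x_0>(k-2)d\geq kd/2.
\end{align*}
Thus $1<2d<T^{r-1}$, and so $T^j\leq2d\leq T^{j+1}$ for some $0\leq j\leq r-2$. Then
$\mu_jX$ is an $\AP_k(\epsilon)$ with difference
$\mu_jd\in\left[\frac4k,\frac{4T}k\right]=\left[\frac4k,\frac1{12r\epsilon}\right]$.
By Lemma \ref{lem:wave} some $x\in X$ has $\chi(\mu_jx)=c$, which contradicts
$\phi(x)=c$.
\end{proof}

\section{Proof of Theorem \ref{th:density}}\label{sec:density}

\subsection{Lower bound}

As in \cite{RS}, we use Rankin's theorem \cite{R61}: for every $k\geq3$ there is $C>0$
such that for every $q\geq2$ some $\AP_k$-free set $S\subseteq\{0,\ldots,q-1\}$ has
$|S|\geq q\exp(-C(\log q)^{1/\ell})$. Take such a set for
$q=\lfloor1/(12\epsilon)\rfloor$ and put $Q=3q$. Since $Q\geq\epsilon^{-1/2}$, we have
$|S|\geq Q^{1-\eta}$ with $\eta=2(C+2)(\log(1/\epsilon))^{1/\ell-1}$.

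Let $Q^h\leq N<Q^{h+1}$, and let $A$ consist of the sums
$\sum_{j=0}^{h-1}3s_jQ^j$ with all $s_j\in S$. Then
$|A|=|S|^h\geq N^{1-\eta}/Q\geq N^{1-2\eta}$ for $N\geq Q^{1/\eta}$.

Suppose that $A$ contains an $\AP_k(\epsilon)$, and let $j$ be the highest position at
which the base $Q$ digits of its terms do not all agree. Deleting the higher digits and
dividing by $Q^j$, we obtain an $\AP_k(\epsilon)$ with terms $x_i=3y_i+z_i$, where
$z_i\in[0,1)$ and the $y_i\in S$ are not all equal. It lies in $[0,Q)$, so its
difference satisfies $d<Q$. Therefore, for $1\leq i\leq k-2$,
\begin{align*}
    3|y_{i-1}-2y_i+y_{i+1}|\leq|x_{i-1}-2x_i+x_{i+1}|+2<4\epsilon Q+2\leq3.
\end{align*}
So the integers $y_i$ form an $\AP_k$ in $S$, a contradiction.

Finally, in a $C_\epsilon(m,k)$ the first coordinates of the points
$x_{(i,0,\ldots,0)}$ form an $\AP_k(\epsilon)$. Hence $(A+1)\times[N]^{m-1}$ is
$C_\epsilon(m,k)$-free, and it has at least $N^{m-2\eta}$ elements.

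\subsection{Upper bound}

Write $f(N)=f_\epsilon(N,m,k)$, and now let $s=\lceil\sqrt m/\epsilon\rceil$ and
$Q=ks$. For a positive integer $M$, cut $[QM]^m$ into translates of $[M]^m$ indexed by
$\{0,\ldots,Q-1\}^m$, and group these boxes by their index modulo $s$. Each group is a
grid of $k^m$ boxes with spacing $d=sM$, and each box has diameter less than
$\epsilon d$. A $C_\epsilon(m,k)$-free set must therefore miss a box in every group, so
\begin{align*}
    f(QM)\leq(1-k^{-m})\,Q^mf(M).
\end{align*}
Let $Q^h\leq N<Q^{h+1}$. Iterating $h$ times, starting from
$M=\lceil N/Q^h\rceil\leq2N/Q^h$, gives $f(N)\leq2^me^{-h/k^m}N^m$. For $N\geq k$ we
also have $f(N)\leq(1-(2k)^{-m})N^m$, because $[N]^m$ contains $\lfloor N/k\rfloor^m$
disjoint translates of $[k]^m$. Using the first bound when $h\geq2mk^m$ and the second
otherwise, we find $\gamma=\gamma(k,m)>0$ with
\begin{align*}
    f(N)\leq e^{-\gamma(h+1)}N^m\leq N^{m-\gamma/\log Q}.
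\end{align*}
The upper bound follows, since $\log Q=O_{k,m}(\log(1/\epsilon))$.\qed

\begin{thebibliography}{99}

\bibitem{BCT} T.~Blankenship, J.~Cummings, and V.~Taranchuk,
\emph{A new lower bound for van der Waerden numbers},
European J. Combin. \textbf{69} (2018), 163--168.

\bibitem{D11} A.~Dumitrescu,
\emph{Approximate Euclidean Ramsey theorems},
J. Comput. Geom. \textbf{2} (2011); arXiv:1004.1654.

\bibitem{EGMRSS} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild,
J.~Spencer, and E.~G.~Straus,
\emph{Euclidean Ramsey theorems. I},
J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{FH} J.~Fox and Z.~Hunter,
\emph{Three-color van der Waerden numbers grow super-exponentially},
arXiv:2606.02541 (2026).

\bibitem{FSY} J.~M.~Fraser, P.~Shmerkin, and A.~Yavicoli,
\emph{Improved bounds on the dimensions of sets that avoid approximate arithmetic
progressions}, arXiv:1910.10074 (2019).

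\bibitem{G01} W.~T.~Gowers,
\emph{A new proof of Szemer\'edi's theorem},
Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{K} S.~Kim,
\emph{Polychromatic blocks and explicit lower bounds for multicolour van der Waerden
numbers}, arXiv:2610.32000 (2026).

\bibitem{LR} T.~LeSaulnier and A.~Robertson,
\emph{On monochromatic ascending waves}, arXiv:math/0506351 (2005).

\bibitem{OAI} OpenAI,
\emph{Quantitative superexponential bounds for van der Waerden numbers},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{R61} R.~A.~Rankin,
\emph{Sets of integers containing not more than a given number of terms in arithmetical
progression}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/61), 332--344.

\bibitem{RS} V.~R\"odl and M.~Sales,
\emph{A blurred view of Van der Waerden type theorems},
Combin. Probab. Comput. \textbf{31} (2022). Statement numbers refer to
arXiv:2102.04651.

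\bibitem{vdW} B.~L.~van der Waerden,
\emph{Beweis einer Baudetschen Vermutung},
Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

\end{thebibliography}

\end{document}
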